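\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weyl and Bernstein Numbers of Embeddings of Sobolev Spaces with Dominating Mixed Smoothness: Limiting and Extreme Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the order of the Weyl numbers of every compact embedding $S^t_pH(\T)\to L_q(\T)$, $1\le p,q\le\infty$, and the order of the Bernstein numbers whenever $q<\infty$. This settles the cases left open by Nguyen and adds the endpoints $p=1$ and $p=\infty$.
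\end{abstract}

\section{Introduction}
Let $T:X\to Y$ be a bounded operator between Banach spaces, and let $a_n(T)$ be its distance from the operators of rank less than $n$. The Weyl and Bernstein numbers of $T$ are
\[
x_n(T)=\sup_{\|A:\,\ell_2\to X\|\le1}a_n(TA),\qquad
b_n(T)=\sup_{\dim E=n}\ \inf_{0\ne f\in E}\frac{\|Tf\|}{\|f\|},
\]
where $E$ runs through the subspaces of $X$. The former control eigenvalues, see Pietsch \cite{Pi80,Pi87}. The latter bound various widths from below.

For isotropic spaces the study of Weyl numbers goes back to Pietsch, Lubitz and Caetano; see \cite{Lu} and the account in \cite{NS}. Nguyen and Sickel \cite{NS} treated tensor product Besov spaces, and Galeev \cite{Ga} obtained Bernstein numbers of classes of mixed smoothness under restrictions on the smoothness. The work closest to ours is that of Nguyen \cite{Ng}. He determined both sequences for $S^t_pH\to L_q$, $1<p,q<\infty$, except at a critical smoothness $t_*$, and he also obtained Weyl numbers for $q=1$ and partly for $q=\infty$. The case $t=t_*$ remained open, as did the case $q=\infty$, $p>2$, $\frac1p<t\le\frac1p+\frac12$. As noted in \cite{NS}, the critical smoothness was an obstacle even in one variable.

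Recent progress has concerned other quantities. Entropy numbers of mixed Sobolev classes in the uniform norm, and for $p\in\{1,\infty\}$, were found for large smoothness by Bilyk, Neumayer and Ullrich \cite{BNU} and by Malykhin and Temlyakov \cite{MT}. Guo \cite{Guo} found the approximation numbers of isotropic Besov embeddings at critical smoothness.

Here we determine the Weyl numbers on the whole square $1\le p,q\le\infty$, with no excluded value of $t$. We do the same for the Bernstein numbers if $q<\infty$. The upper bounds for Weyl numbers use summing norms, as in \cite{NS,Ng}, and a splitting into three frequency ranges, as in Temlyakov and Ullrich \cite{TU}. The main new ingredients are an inequality for fractional integrals of measures on an admissible lattice (Lemma \ref{hls}) and a Schatten class estimate (Lemma \ref{schatten}).

Section \ref{main} states the results. Sections \ref{prop} and \ref{spaces} collect facts on the two sequences and on the function spaces. Section \ref{est} contains the estimates, which are put together in Section \ref{proofs}.

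\subsection*{Notation}
Scalars are complex, $\mathbb T=\mathbb R/\mathbb Z$ and $L_p=L_p(\T)$, where $d\ge1$. We write $\|\cdot\|_p$ for the norms of $L_p$ and $\ell_p$, $p'$ for the conjugate exponent, $[a]$ for the integer part and $a_+=\max(a,0)$. For $\nu\in\N_0^d$ let $|\nu|=\nu_1+\dots+\nu_d$. The constants in $\ls$, $\gs$, $\asymp$ depend only on $d$ and the fixed exponents. Throughout,
\[
m=m(n)=(\log n)^{d-1}\quad(n\ge3),\qquad m_\mu=(1+\mu)^{d-1},\qquad \bar q=\max(q,2).
\]

\section{The main results}\label{main}
The embedding $id:S^t_pH(\T)\to L_q$ is compact precisely when
\begin{equation}\label{comp}
t>\Big(\frac1p-\frac1q\Big)_+ ,
\end{equation}
and we always assume this. Put
\[
\sigma_n=\begin{cases}
n^{-t}m^{t},& t>\frac12,\\
n^{-1/2}(m\log 2m)^{1/2},& t=\frac12,\\
n^{-t}m^{1-t},& t<\frac12,
\end{cases}
\qquad\quad
t_*=\frac{1/\bar q-1/p}{p/2-1}\quad(2<p<\infty).
\]
Note that $t_*\le0$ if $p\le q$, and $t_*=1/p$ if $q\le2$.

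\begin{theorem}\label{th1}
Let $1\le p\le\infty$ and $1\le q<\infty$.
\begin{enumerate}
\item If $1<p\le2$, or $p=1$ and $q>2$, then $x_n(id)\asymp (m/n)^{t-1/2+1/\bar q}$.
\item If $p=1$ and $q\le2$, then $x_n(id)\asymp\sigma_n$.
\item If $2<p<\infty$, then
\[
x_n(id)\asymp\begin{cases}
(m/n)^{t-1/p+1/\bar q},& t>t_*,\\
\big((\log n)^d/n\big)^{tp/2},& t=t_*,\\
(m/n)^{tp/2},& t<t_*.
\end{cases}
\]
\item If $p=\infty$, then $x_n(id)\asymp n^{-t-1/\bar q}\,m^{(t-1/2+1/\bar q)_+}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let $q=\infty$.
\begin{enumerate}
\item If $1\le p\le2$, then $x_n(id)\asymp n^{-t+1/2}m^t$.
\item If $2<p<\infty$ and $s=t-1/p$, then
\[
x_n(id)\asymp\tau_n:=\begin{cases}
n^{-s}m^{s+1/2},& s>\frac12,\\
n^{-1/2}\,m\log 2m,& s=\frac12,\\
n^{-s}m^{1-1/p+2s/p},& s<\frac12.
\end{cases}
\]
\item If $p=\infty$, then $x_n(id)\asymp\sigma_n$.
\end{enumerate}
\end{theorem}

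\begin{theorem}\label{th3}
Let $1\le p\le\infty$ and $1\le q<\infty$.
\begin{enumerate}
\item If $q\le2$ or $q<p<\infty$, then $b_n(id)\asymp x_n(id)$.
\item If $q>2$ and $p\le q$, then $b_n(id)\asymp(m/n)^t$.
\item If $q>2$ and $p=\infty$, then $b_n(id)\asymp n^{-t-1/q}\,m^{(t-1+2/q)_+}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{known}\rm
For $1<p<\infty$ all three theorems also hold on the cube $(0,1)^d$, the setting of \cite{Ng}; see Section \ref{spaces}. For these $p$ the following parts are proved in \cite[Section 2]{Ng}, and we use them freely:
\begin{itemize}
\item Theorem \ref{th1}, except for $t=t_*$;
\item Theorem \ref{th2}, except for $p>2$, $s\le\frac12$;
\item Theorem \ref{th3}, except for $t=t_*$ or $q=1$.
\end{itemize}
\end{remark}

\begin{remark}\rm
(i) At $t=t_*$ the decay is not a pure power, even if $d=1$. For $d\ge2$ the factor $\log 2m$ is of order $\log\log n$.

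(ii) Nguyen observed that $b_n\asymp\min(x_n,e_n)$ in his range of parameters, where $e_n$ are the entropy numbers. This fails for $d\ge2$, $p=\infty$, $2<q<\infty$, $t>\frac12-\frac1q$. There $b_n/x_n\to0$ by our theorems, and $b_n/e_n\to0$ because $e_n\gs n^{-t}$.

(iii) We do not determine the Bernstein numbers for $q=\infty$.
\end{remark}

\section{Weyl and Bernstein numbers -- Properties}\label{prop}
Weyl numbers are $s$-numbers, and between Hilbert spaces they are the singular numbers. We have
\[
x_{k+l-1}(S+T)\le x_k(S)+x_l(T),\qquad x_{k+l-1}(ST)\le x_k(S)\,x_l(T).
\]
The following facts are also standard, see \cite{Pi87,DJT}.
\begin{itemize}
\item[(a)] If $A$ maps a Hilbert space into $X$, then $\|TAa\|\le2\|A\|x_n(T)\|a\|$ on a subspace of codimension less than $n$.
\item[(b)] If $\|Tf\|\le\|T_0f\|^{1-\eta}\|T_1f\|^\eta$ for all $f$, then $x_{k+l-1}(T)\le x_k(T_0)^{1-\eta}x_l(T_1)^\eta$.
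\item[(c)] $x_n(T)\le n^{-1/2}\pi_2(T)$. The $2$-summing norm $\pi_2(T)$ is the least $C$ with $\sum_i\|Tf_i\|^2\le C^2\sup_{\|\phi\|\le1}\sum_i|\phi(f_i)|^2$. It is an ideal norm.
\item[(d)] $\pi_2(T)\ls\|T\|$ for operators from $L_1$ or $L_\infty$ into a Hilbert space (little Grothendieck theorem).
\end{itemize}
In particular (b)--(d) give
\begin{equation}\label{idr}
x_n(id:L_\infty\to L_r)\ls n^{-1/r},\qquad 2\le r<\infty .
\end{equation}
Call a positive sequence \emph{regular} if $\omega_n\ls\omega_k\ls(n/k)^C\omega_n$ for $k\le n$. All rates in Section \ref{main} are regular. By monotonicity it therefore suffices to prove our estimates for large $n$, along a sequence with bounded ratios, and up to constant factors in the index.

\begin{lemma}\label{sand}
Let $(\omega_n)$ be regular and $x_n(T)\ls\omega_n$. Then $b_n(T)\ls\omega_n$. If also $b_n(T)\gs\omega_n$, then $x_n(T)\asymp\omega_n$.
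\end{lemma}
\begin{proof}
Pietsch \cite{Pi08} proved $b_{2n-1}\le e(x_1\cdots x_n)^{1/n}$. Regularity gives $(\omega_1\cdots\omega_n)^{1/n}\ls\omega_n$. Hence $b_{2n-1}\ls\omega_n$ and $b_{4n-1}\ls(\omega_nx_n)^{1/2}$.
\end{proof}

We need two results on Euclidean sections, see \cite{FLM}.
\begin{itemize}
\item[(e)] Let $\|\cdot\|\le b\|\cdot\|_2$ be a norm on a $D$-dimensional Euclidean space. Let $g$ be a standard Gaussian vector and $\kappa=D^{-1/2}\mathbb E\|g\|$. Then $\|v\|\asymp\kappa\|v\|_2$ on a subspace of dimension $\gs D(\kappa/b)^2$.
\item[(f)] Every $D$-dimensional subspace of $L_1$ has a subspace of dimension $\gs D$ at bounded Banach--Mazur distance from a Hilbert space.
\end{itemize}

\begin{lemma}\label{l1l2}
Let $u_1,\dots,u_D$ be orthonormal in $L_2$ and $S=(\sum|u_j|^2)^{1/2}$. If $\|S\|_4\ls D^{1/2}$, then $\|f\|_1\asymp\|f\|_2$ on a subspace of their span of dimension $\gs D$.
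\end{lemma}
\begin{proof}
We have $\mathbb E\|g\|_1\asymp\|S\|_1\ge\|S\|_2^3\|S\|_4^{-2}\gs D^{1/2}$. Apply (e).
\end{proof}

\section{Function spaces of dominating mixed smoothness}\label{spaces}
\subsection{Definition}
For $t\in\mathbb R$ let $I_t$ be the Fourier multiplier on $\T$ with symbol $w_t(k)=\prod_j(1+k_j^2)^{-t/2}$. For $1\le p\le\infty$ put $S^t_pH(\T)=I_tL_p$, with norm $\|I_{-t}f\|_p$. Thus we have to estimate
\[
x_n(t;p,q):=x_n(I_t:L_p\to L_q),\qquad b_n(t;p,q):=b_n(I_t:L_p\to L_q).
\]
For $1<p<\infty$ the embeddings on the torus and on the cube factor through each other. In one direction, restrict a periodic function to the cube. In the other, apply the tensor product extension operator of \cite[Section 6]{Ng}, multiply by a smooth cut-off function, dilate and periodize. So the Weyl numbers have the same order in both settings, and so do the Bernstein numbers.

\subsection{Sequence spaces}
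A dyadic box $R\subset[0,1)^d$ has \emph{shape} $\nu$ if its sides have lengths $2^{-\nu_j}$. Let $\chi_R$ be its indicator, and let $3R$ be the concentric box with tripled sides, taken modulo $1$. Let $(\psi_R)$ be the real orthonormal basis of tensor products of periodized Meyer wavelets. In each variable $[0,1)$ is counted twice, once for the constant function; this only affects constants. For $1<p<\infty$ and $s\in\mathbb R$,
\begin{equation}\label{wav}
\Big\|I_s\sum_R\lambda_R\psi_R\Big\|_p\asymp\Big\|\Big(\sum_R|\lambda_R|^2|R|^{2s-1}\chi_R\Big)^{1/2}\Big\|_p .
\end{equation}
This is the tensor product form of the classical wavelet characterization, see \cite{Me,Vy}. We also use the Sobolev embedding \cite{ST}: $I_{1/p-1/q}:L_p\to L_q$ is bounded for $1<p\le q<\infty$.

The Jawerth--Franke embedding of Hansen and Vyb\'iral \cite{HV} gives, for $0<r<p<\infty$,
\begin{equation}\label{jf}
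\Big\|\sum_R|\lambda_R||R|^{-1/p}\chi_{3R}\Big\|_p\ls\Big(\sum_\nu\Big(\sum_{R\text{ of shape }\nu}|\lambda_R|^r\Big)^{p/r}\Big)^{1/p}\le\|\lambda\|_r .
\end{equation}
One passes from $R$ to $3R$ by shifting the coefficients within each shape. The strong maximal operator, which is bounded on $L_r$ for $r>1$, is denoted by $\mathcal M$.

\subsection{Dyadic kernels}
Let $\varphi_0$ be smooth, even and nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)\ge0$ for $j\ge1$. Let $\Phi^t_\nu$ have the Fourier coefficients $w_t(k)\prod_j\varphi_{\nu_j}(k_j)$, and put
\[
F^t_\mu=\sum_{|\nu|=\mu}\Phi^t_\nu,\qquad F^t_{J,M}=\sum_{J\le\mu\le M}F^t_\mu .
\]
We identify kernels with their convolution operators, so that $I_t=F^t_{0,\infty}$. The rank of $F^t_{0,\mu}$ is $\ls m_\mu2^\mu$. The spectra of $F_\mu^t$ and $F^t_{\mu'}$ are disjoint if $|\mu-\mu'|>d$. By Littlewood--Paley theory the operators $F^0_{J,M}$ are uniformly bounded on $L_r$, $1<r<\infty$.

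Let $B_\nu=\{x\in\T:\operatorname{dist}(x_j,\mathbb Z)\le2^{-\nu_j}\text{ for all }j\}$ and
$G_\mu=\sum_{|\nu|\le\mu}4^{|\nu|-\mu}\chi_{B_\nu}$.

\begin{lemma}\label{ker}
Let $1\le r<\infty$, $t\in\mathbb R$ and $c_\mu\ge0$. Then
\begin{gather}
|F^t_\mu|\ls2^{\mu(1-t)}G_\mu,\qquad F^t_\mu(0)\asymp m_\mu2^{\mu(1-t)},\label{k1}\\
\Big\|\sum_\mu c_\mu G_\mu\Big\|_r^r\ls\sum_\mu c_\mu^rm_\mu2^{-\mu},\qquad
\|F^t_\mu\|_r\ls2^{\mu(1-t-1/r)}m_\mu^{1/r}.\label{k2}
\end{gather}
For $2<p<\infty$,
\begin{equation}\label{k3}
\pi_2(F^t_{J,M}:L_p\to L_2)^2\ls\sum_{J\le\mu\le M}m_\mu4^{\mu(1/p-t)}.
\end{equation}
\end{lemma}
\begin{proof}
Summation by parts gives, for $|x_j|\le\frac12$,
\[
|\Phi^t_\nu(x)|\ls2^{|\nu|(1-t)}\prod_j(1+2^{\nu_j}|x_j|)^{-3}\ls2^{|\nu|(1-t)}\sum_{\nu'\le\nu}8^{|\nu'|-|\nu|}\chi_{B_{\nu'}}(x).
\]
Summing over $|\nu|=\mu$ proves the first part of \eqref{k1}. The second part follows by adding up the Fourier coefficients.

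In $\sum c_\mu G_\mu$ the coefficient of $\chi_{B_\nu}$, $|\nu|=j$, has $r$th power $\ls\sum_{\mu\ge j}c_\mu^r4^{j-\mu}$. By \eqref{jf}, or trivially if $r=1$, the $r$th power of the norm is $\ls\sum_jm_j2^{-j}\sum_{\mu\ge j}c_\mu^r4^{j-\mu}$. This gives \eqref{k2}.

Finally let $\sum_i|\phi(f_i)|^2\le\|\phi\|^2$ for all $\phi\in L_p^*$. Then $\sum_i|\Phi^t_\nu*f_i(x)|^2\le\|\Phi_\nu^t\|_{p'}^2\ls4^{|\nu|(1/p-t)}$. Integrate and sum over $\nu$. Since the spectra of the $\Phi_\nu^t$ have bounded overlap, \eqref{k3} follows.
\end{proof}

\section{Weyl and Bernstein numbers of the operators $I_t$}\label{est}
\subsection{Some preparations}
For $N=2^h$ fix a set $\Gamma\subset[0,\frac12)^d$ of $N$ points such that
\[
\prod_j|x_j-y_j|\gs1/N\qquad\text{for distinct }x,y\in\Gamma .
\]
Such a set can be taken from a dilate of the lattice of integers of a totally real number field of degree $d$, as in Frolov's cubature, see \cite{DTU}. Cutting an axis-parallel box $Q$ into thin slabs shows that
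\begin{equation}\label{net}
\#(\Gamma\cap Q)\ls N|Q|\qquad\text{whenever }\#(\Gamma\cap Q)\ge2 .
\end{equation}
Let $\mathcal G$ be the set of finite nonnegative combinations of the $\chi_{B_\nu}$. It is closed under products. By \eqref{net},
\begin{equation}\label{pair}
\sum_{y\in\Gamma\setminus\{x\}}G(x-y)\ls N\int G,\qquad x\in\Gamma,\ G\in\mathcal G .
\end{equation}
This also holds for $G*G'$ with $G,G'\in\mathcal G$. Indeed, $\chi_{B_\nu}*\chi_{B_{\nu'}}$ is at most $|B_{\max(\nu,\nu')}|$ times the indicator of the doubled box $2B_{\min(\nu,\nu')}$, and this majorant has integral $\ls|B_\nu||B_{\nu'}|$.

\begin{lemma}\label{gram}
Let $J\le M<\infty$ and $m_J2^J\gs N$. Let $K$ be a trigonometric polynomial with $\widehat K\ge\widehat{F^\alpha_{J,M}}$. Then the matrix $(K(x-y))_{x,y\in\Gamma}$ has $\gs N$ eigenvalues of size
\[
\gs\delta:=\sum_{J\le\mu\le M}m_\mu2^{\mu(1-\alpha)} .
\]
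\end{lemma}
\begin{proof}
Nonnegative Fourier coefficients give positive semidefinite matrices, so we may take $K=F^\alpha_{J,M}$. The trace is $\asymp N\delta$. By \eqref{k1}, \eqref{k2} and \eqref{pair},
\[
\sum_{y\ne x}|F^\alpha_\mu(x-y)|^2\ls N4^{\mu(1-\alpha)}m_\mu2^{-\mu}\ls\big(m_\mu2^{\mu(1-\alpha)}\big)^2 .
\]
By the triangle inequality the Hilbert--Schmidt norm is $\ls N^{1/2}\delta$. The eigenvalues exceeding half their mean carry at least half the trace. By the Cauchy--Schwarz inequality there are $\gs N$ of them.
\end{proof}

\begin{lemma}\label{hls}
Let $2<p<\infty$, $\theta=\frac12-\frac1p$ and $2^M\le N$. Then
\[
\Big\|N^{-1/2}\sum_{x\in\Gamma}a_xF^\theta_{0,M}(\cdot-x)\Big\|_p\ls\Big(1+m_M^{1/p}(2^M/N)^{1/2}\Big)\|a\|_2 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} A counting estimate. Let $E\subset\Gamma$, $\#E\le2^k$, and let $l\le k$ satisfy $2^l\ge C_0(k+1)^d$, where $C_0=2^{d+2}$. We claim that the number of dyadic boxes of volume $2^i/N$ containing at least $2^l$ points of $E$ is
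\begin{equation}\label{count}
\ls2^{k-l}(k-l+1)^{3d}(|i-l|+1)^d .
\end{equation}
We use the range tree decomposition from computational geometry \cite{Be}. Let $l_0=l-\lceil\log_24d\rceil\ge0$ and $\Lambda=k-l_0+1$. Number the points of $E$, starting from $0$, in the order of their $j$th coordinates. A \emph{$j$-run} is the set of points whose numbers lie in a dyadic interval of integers of length between $2^{l_0}$ and $2^k$. A \emph{cell} is an intersection of one $j$-run for each $j$. Every point lies in at most $\Lambda^d$ cells.

After at most $2^{l_0+1}$ numbers are removed, an interval of numbers is a union of at most $2\Lambda$ runs. So if $\#(R\cap E)\ge2^l$, then at least $2^{l-1}$ of these points are covered by at most $(2\Lambda)^d$ cells contained in $R$. One of these cells has at least $L:=2^{l-1}(2\Lambda)^{-d}\ge2$ points. Altogether there are at most $2^k\Lambda^d/L\ls2^{k-l}\Lambda^{2d}$ cells with at least $L$ points.

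By \eqref{net}, the smallest box containing such a cell has volume $\gs L/N$. A dyadic box of volume $2^i/N$ containing the cell is determined by its shape. Each of its sides exceeds the corresponding side of the smallest box by a factor between $1$ and $C2^i/L$. This leaves $\ls\Lambda^d(|i-l|+1)^d$ possibilities and proves \eqref{count}.

\emph{Step 2.} Reduction to sequences. Let $\|a\|_2=1$ and fix $2<r<p$. By \eqref{k1}, $|F^\theta_{0,M}|\ls\sum_{|\nu|\le M}2^{|\nu|(1/2+1/p)}\chi_{B_\nu}$. Hence the function in the lemma is dominated by
\[
\sum_{|R|\ge2^{-M}}\lambda_R|R|^{-1/p}\chi_{3R},\qquad \lambda_R=(N|R|)^{-1/2}\sum_{x\in R\cap\Gamma}|a_x| .
\]
Order $\Gamma$ by decreasing $|a_x|$. Let $E_k$ consist of the points in positions $2^k,\dots,2^{k+1}-1$, and put $\gamma_k=2^{k/2}\max_{E_k}|a_x|$. Then $\sum\gamma_k^2\ls1$. With $n_k(R)=\#(R\cap E_k)$ we have
\[
\lambda_R\le\sum_k(N|R|)^{-1/2}2^{-k/2}\gamma_kn_k(R)=\lambda'_R+\lambda''_R ,
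\]
where $\lambda_R'$ collects the terms with $n_k(R)<2C_0(k+1)^d$.

\emph{Step 3.} Estimate of $\lambda'$. Boxes of one shape $\nu$ are disjoint, so at most $2^k$ of them meet $E_k$. The $\ell_r$-norm of $\lambda'$ on this shape is therefore
\[
\ls(2^{|\nu|}/N)^{1/2}\sum_k(k+1)^d2^{k(1/r-1/2)}\ls(2^{|\nu|}/N)^{1/2}.
\]
By \eqref{jf}, the contribution of $\lambda'$ is $\ls m_M^{1/p}(2^M/N)^{1/2}$.

\emph{Step 4.} Estimate of $\lambda''$. Fix $k$ and consider all boxes of volume $2^i/N$. Group them according to $l=[\log_2n_k(R)]$. We have $l\le k$, and $l\le i+C$ by \eqref{net}. By \eqref{count}, the sum of the $r$th powers of the $k$th terms of $\lambda''_R$ is
\[
\ls\gamma_k^r\sum_{l\le\min(k,i+C)}2^{-(i-l)r/2}\,2^{-(k-l)(r/2-1)}(k-l+1)^{3d}(|i-l|+1)^d\ls\gamma_k^r2^{-\varepsilon r|i-k|}
\]
for some $\varepsilon>0$. Consequently $\|\lambda''\|_r^r\ls\sum_i(\sum_k\gamma_k2^{-\varepsilon|i-k|})^r\ls\|\gamma\|_r^r\ls1$. Now apply \eqref{jf} again.
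\end{proof}

\begin{lemma}\label{fin}
Let $2<u<\infty$, $H\in\N$ and $1\le k\le H$. There is a subspace $V\subset\mathbb C^H$ of dimension $\gs k$ such that every $v\in V$ satisfies $\|v\|_1\gs H^{1/2}\|v\|_2$ and has a decomposition $v=y+z$ with
\[
H^{1/2-1/u}\|y\|_u+(H/k)^{1/2}\|z\|_2\ls\|v\|_2 .
\]
\end{lemma}
\begin{proof}
By (e), the first property holds on a subspace $V_0$ of dimension $\gs H$. On $V_0$ define $\|v\|$ as $\|v\|_2$ plus the infimum of the left-hand side over all decompositions in $\mathbb C^H$. Then $\|v\|\le2(H/k)^{1/2}\|v\|_2$. A standard Gaussian vector $g$ of $V_0$ has coordinates of variance at most $1$. Hence $\mathbb E\|g\|_u\ls H^{1/u}$ and $\mathbb E\|g\|\asymp H^{1/2}$. Apply (e) once more.
\end{proof}

\begin{lemma}\label{schatten}
Let $2<q<\infty$ and $\theta=\frac12-\frac1q$. If $B:L_q\to L_{q'}$ has a kernel $K\in L_{q'}(\mathbb T^{2d})$, then $I_\theta BI_\theta:L_2\to L_2$ belongs to the Schatten class $\mathfrak S_{q'}$, with norm $\ls\|K\|_{q'}$.
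\end{lemma}
\begin{proof}
\emph{Step 1.} Duality. Let $(T_{R,R'})$ be a finite matrix with $\mathfrak S_q$-norm $1$. By trace duality it suffices to bound the $L_q(\mathbb T^{2d})$-norm of $\sum T_{R,R'}I_\theta\psi_R\otimes I_\theta\psi_{R'}$. Write $Q=R\times R'$ and $\rho=q/2$. By \eqref{wav} in $2d$ variables, we have to show
\begin{equation}\label{goal}
\Big\|\sum_Q|T_Q|^2|Q|^{-1/\rho}\chi_Q\Big\|_\rho\ls1 .
\end{equation}
Let $\xi_Q$ be the sum of the squared Euclidean norms of row $R$ and column $R'$. Put $w_Q=|T_Q|^2/\xi_Q$, with $0/0=0$. All row and column sums of $w$ are at most $1$. The squared row norms are the diagonal entries of $TT^*$, so the sum of their $\rho$th powers is at most $1$. The same holds for columns. Therefore $\sum w_Q\xi_Q^\rho\ls1$.

\emph{Step 2.} A Carleson condition in the sense of \cite{CF}. We claim that
\begin{equation}\label{carl}
\sum_{Q\subset U}w_Q|Q|\ls|U|\qquad\text{for measurable }U\subset\mathbb T^{2d}.
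\end{equation}
Fix $Q$ of shape $\nu$ and a shape $\nu'$ with $|\nu'|\ge|\nu|$. Put $e=\sum_j(\nu_j'-\nu_j)_+\ge\frac12\|\nu'-\nu\|_1$. The boxes $Q'$ of shape $\nu'$ that meet $Q$ form a submatrix with $\ls2^e$ entries. It has $\ls2^{e/2}$ rows or $\ls2^{e/2}$ columns, so its total weight is $\ls2^{e/2}$. Moreover $|Q\cap Q'|=2^{-e}|Q|$. Summing over $\nu'$ gives $\sum_{|Q'|\le|Q|}w_{Q'}|Q\cap Q'|\ls|Q|$. Thus $f=\sum_{Q\subset U}w_Q\chi_Q$ satisfies $\int f^2\ls\int f\le|U|^{1/2}\|f\|_2$, and \eqref{carl} follows.

\emph{Step 3.} Let $\phi\ge0$, $\|\phi\|_{\rho'}=1$, and let $\phi_Q$ be the mean of $\phi$ over $Q$. Apply \eqref{carl} to the level sets of $\mathcal M\phi$. This gives $\sum w_Q|Q|\phi_Q^{\rho'}\ls\|\mathcal M\phi\|_{\rho'}^{\rho'}\ls1$. By H\"older's inequality, $\sum w_Q\xi_Q|Q|^{1/\rho'}\phi_Q\ls1$, which is the dual form of \eqref{goal}.
\end{proof}

\subsection{The results for Weyl numbers}
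In this subsection $J=[\log_2(n/m)]$. Since $F^t_{0,J-1}$ has rank $\ls n$, it may be discarded in upper estimates.

\begin{proposition}\label{up}
We have $x_n(t;1,q)\ls\sigma_n$ for $1\le q\le2$, and $x_n(t;\infty,\infty)\ls\sigma_n$.
\end{proposition}
\begin{proof}
Put $M=[\log_2(nm)]+2d$ if $t\le\frac12$, and $M=\infty$ otherwise. Then
\begin{equation}\label{sig}
\|F^t_{J,M}\|_2^2\ls\sum_{J\le\mu\le M}m_\mu2^{\mu(1-2t)}\asymp n\sigma_n^2 .
\end{equation}
A kernel $F$ maps $L_1\to L_2$ and $L_2\to L_\infty$ with norm at most $\|F\|_2$. By (c), (d) and \eqref{idr},
\[
x_k(F:L_1\to L_2)+x_k(F:L_\infty\to L_\infty)\ls k^{-1/2}\|F\|_2 .
\]
With $k=n$ this settles the part $F^t_{J,M}$.

It remains to treat $\mu>M$ when $t\le\frac12$. On $L_\infty$ this part has norm at most $\sum_{\mu>M}\|F^t_\mu\|_1\ls m2^{-Mt}\ls\sigma_n$. For $p=1$, apply (b) to the targets $L_1$ and $L_2$ and use \eqref{k2}:
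\[
x_k(F^t_\mu:L_1\to L_q)\ls2^{-\mu t}m_\mu^{1/q}(2^\mu/k)^{1/q'} .
\]
Take $k_\mu=\lceil n2^{-\varepsilon(\mu-M)}\rceil$, where $(1+\varepsilon)/q'<t$. Then $\sum_{\mu>M}(k_\mu-1)\ls n$, and the corresponding Weyl numbers have sum $\ls2^{-Mt}m\ls\sigma_n$.
\end{proof}

\begin{proposition}\label{low}
For $0<t\le\frac12$ we have $b_n(t;1,1)\gs\sigma_n$ and $x_n(t;\infty,\infty)\gs\sigma_n$.
\end{proposition}
\begin{proof}
Let $n=N=2^h$. Take $M$ as in the previous proof, and put $F=F^t_{J,M}$, $\beta=N^{1/2}\sigma_N$ and $Ua=\sum_{x\in\Gamma}a_xF(\cdot-x)$.

\emph{Step 1.} The operator $U$. The matrix of $U^*U$ is $((F*F)(x-y))$, and $\widehat F^2$ dominates the Fourier coefficients of $F^{2t}_{J+d,M-d}$. By Lemma \ref{gram}, $\|Ua\|_2\gs\beta\|a\|_2$ on a subspace $E_0$ of dimension $\gs N$.

Let $G=\sum_{J\le\mu\le M}2^{\mu(1-t)}G_\mu$, so that $|F|\ls G$. By \eqref{k2} and \eqref{sig}, $\|G\|_2\ls\beta$ and $\|G\|_4^4\ls m(Nm)^{3-4t}\ls N\beta^4$. The square function $S$ of an orthonormal basis of $UE_0$ satisfies
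\[
S(z)^2=\sup\{|Ua(z)|^2:a\in E_0,\ \|Ua\|_2\le1\}\ls\beta^{-2}\sum_{x\in\Gamma}G(z-x)^2 .
\]
Using \eqref{pair} for $G^2*G^2$ we get
\[
\beta^4\|S\|_4^4\ls\sum_{x,y\in\Gamma}(G^2*G^2)(x-y)\ls N\|G\|_4^4+N^2\|G\|_2^4\ls N^2\beta^4 .
\]
Lemma \ref{l1l2} yields $E_1\subset E_0$ of dimension $\gs N$ on which $\|Ua\|_1\gs\beta\|a\|_2$.

\emph{Step 2.} The case $p=q=1$. Let $W$ be a de la Vall\'ee Poussin kernel with $\|W\|_1\ls1$ and $W*F=F$. Put $Aa=N^{-1/2}\sum a_xW(\cdot-x)$. Then $\|A:\ell_2^N\to L_1\|\ls1$ and $F^0_{J,M}I_tA=N^{-1/2}U$.

Fix $1<r<r_1<2$ with $1-1/r_1<t$. Since $F^0_{J,M}$ is uniformly bounded on $L_r$, we have $\|I_tAa\|_r\gs\sigma_N\|a\|_2$ on $E_1$. By Proposition \ref{up} and (a), $\|I_tAa\|_{r_1}\ls\sigma_N\|a\|_2$ on a subspace $E\subset E_1$ of dimension $k\asymp N$. H\"older's inequality now gives
\begin{equation}\label{below}
\|I_tAa\|_1\gs\sigma_N\|a\|_2\gs\sigma_N\|Aa\|_1,\qquad a\in E .
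\end{equation}
Hence $b_k(t;1,1)\gs\sigma_N$.

\emph{Step 3.} The case $p=q=\infty$. Let $A_0=A|_E$. The adjoint of $I_tA_0$ is $A_0^*I_t:L_\infty\to E^*$. By \eqref{below} and the Hahn--Banach theorem, each vector of an orthonormal basis of $E^*$ has a preimage of norm $\ls1/\sigma_N$. So $A_0^*I_t$ has a right inverse $Z$ with $\|Z\|\ls k^{1/2}/\sigma_N$. With $l=\lceil k/2\rceil$, (c) and (d) give
\[
1=x_{2l-1}(A_0^*I_tZ)\le x_l(A_0^*)\,x_l(t;\infty,\infty)\,\|Z\|\ls x_l(t;\infty,\infty)/\sigma_N .\qedhere
\]
\end{proof}

\begin{proposition}\label{unif}
Let $2<p<\infty$ and $0<s=t-\frac1p\le\frac12$. Then $x_n(t;p,\infty)\asymp\tau_n$.
\end{proposition}
\begin{proof}
Put $M=[\log_2(nm^{-2/p})]\ge J$. Then
\begin{equation}\label{tau}
\sum_{J\le\mu\le M}m_\mu2^{\mu(1/2-s)}\asymp n^{1/2}\tau_n .
\end{equation}
\emph{Step 1.} Estimate from above. Since $F^t_\mu=F^t_\mu*F^0_{(\mu-d)_+,\mu+d}$, the estimates \eqref{k2} and \eqref{k3} give
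\[
\pi_2(F^t_\mu:L_p\to L_\infty)\ls\|F^t_\mu\|_2\,m_\mu^{1/2}2^{\mu/p}\ls m_\mu2^{\mu(1/2-s)} .
\]
By (c) and \eqref{tau}, $x_n(F^t_{J,M})\ls\tau_n$. The part $\mu>M$ has norm at most $\sum_{\mu>M}\|F^t_\mu\|_{p'}\ls2^{-Ms}m^{1-1/p}\ls\tau_n$.

\emph{Step 2.} Estimate from below. Let $n=N=2^h$, $\theta=\frac12-\frac1p$ and $Aa=N^{-1/2}\sum a_xF^\theta_{0,M}(\cdot-x)$. By Lemma \ref{hls} and the choice of $M$, $\|A:\ell_2^N\to L_p\|\ls1$.

Extend the evaluations at the points of $\Gamma$ from $C(\T)$ to functionals of norm $1$ on $L_\infty$. They define $Z:L_\infty\to\ell_2^N$ with $\|Z\|\le N^{1/2}$, and so $x_l(Z)\ls(N/l)^{1/2}$ by (c) and (d). The matrix of $ZI_tA$ is $N^{-1/2}(F^{s+1/2}_{0,M}(x-y))$. By Lemma \ref{gram} and \eqref{tau}, there is $l\asymp N$ with
\[
\tau_N\ls x_{2l-1}(ZI_tA)\ls x_l(t;p,\infty).\qedhere
\]
\end{proof}

\begin{proposition}\label{critup}
Let $2\le q<p<\infty$ and $t=t_*$. Then $x_n(t;p,q)\ls((\log n)^d/n)^{tp/2}$.
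\end{proposition}
\begin{proof}
The number $\eta=tp\in(0,1]$ satisfies $\frac1q=\frac\eta2+\frac{1-\eta}p$. Take $M=[C\log n]$ with $C$ so large that $\sum_{\mu>M}\|F^t_\mu\|_1\ls1/n$. By \eqref{wav} and H\"older's inequality,
\[
\|F^t_{0,M}f\|_q\ls\|F^{1/p}_{0,M}f\|_2^\eta\,\|F^0_{0,M}f\|_p^{1-\eta}.
\]
By \eqref{k3}, $\pi_2(F^{1/p}_{0,M}:L_p\to L_2)\ls M^{d/2}$. The claim follows from (b) and (c).
\end{proof}

Let $\mathcal T_\mu$ be the space of trigonometric polynomials with frequencies in $\{k:w_1(k)\ge2^{-\mu}\}$. Its dimension is $\asymp m_\mu2^\mu$.

\begin{proposition}\label{inf}
Let $2\le q<\infty$ and $\theta=\frac12-\frac1q$. Then $x_n(t;\infty,q)\ls n^{-t-1/q}m^{(t-\theta)_+}$. If $t>\theta$, the reverse inequality holds as well.
\end{proposition}
\begin{proof}
If $t\le\theta$, put $1/r=t+1/q$. Then $r\ge2$ and $I_t:L_r\to L_q$ is bounded, so \eqref{idr} gives the claim.

Let $t>\theta$. By Remark \ref{known}, $x_n(t;2,q)\asymp(m/n)^{t-\theta}$. Together with \eqref{idr} for $r=2$ this gives the upper bound. For the lower bound let $P$ be the orthogonal projection onto $\mathcal T_{J+C}$. By the Sobolev embedding, $\|I_t(1-P):L_2\to L_q\|\ls2^{-(J+C)(t-\theta)}$. So for a large constant $C$,
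\[
(m/n)^{t-\theta}\ls x_n(I_tP:L_2\to L_q)\le\|P:L_2\to L_\infty\|\,x_n(t;\infty,q)\ls n^{1/2}x_n(t;\infty,q).\qedhere
\]
\end{proof}

\subsection{The results for Bernstein numbers}
\begin{proposition}\label{cross}
For $t>0$, $1\le p<\infty$ and $2\le q<\infty$ we have
\begin{gather*}
b_n(t;p,1)\gs(m/n)^{t+(1/2-1/p)_+},\qquad b_n(t;\infty,1)\gs n^{-1/2}(m/n)^t,\\
b_n(t;\infty,q)\gs n^{-t-1/q}m^{(t-1+2/q)_+}.
\end{gather*}
\end{proposition}
\begin{proof}
Let $n=\dim\mathcal T_\mu$ and $g\in\mathcal T_\mu$. The Sobolev embedding and the Cauchy--Schwarz inequality give
\[
\|I_{-t}g\|_p\ls2^{\mu(t+(1/2-1/p)_+)}\|g\|_2,\qquad\|I_{-t}g\|_\infty\le n^{1/2}2^{\mu t}\|g\|_2 .
\]
By Lemma \ref{l1l2}, $\|g\|_2\ls\|g\|_1$ on a subspace of dimension $\gs n$. This proves the first two bounds.

Next, $I_{-t}g=F^{-t}_{0,\mu+d}*g$, so \eqref{k2} gives $\|I_{-t}g\|_\infty\ls2^{\mu(t+1/q)}m_\mu^{1-1/q}\|g\|_q$. Thus $b_n(t;\infty,q)\gs n^{-t-1/q}m^{t-1+2/q}$. The same argument for functions of one variable gives $b_n(t;\infty,q)\gs n^{-t-1/q}$.
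\end{proof}

The next proof develops the direct sums of almost Euclidean blocks used in \cite[Section 5]{Ng}.

\begin{proposition}\label{critlow}
Let $1\le q<p$ and $2<p<\infty$. If $t=t_*$, then $b_n(t;p,q)\gs((\log n)^d/n)^{tp/2}$. If $t<1/p$, then $b_n(t;p,1)\gs(m/n)^{tp/2}$.
\end{proposition}
\begin{proof}
Let $h$ be a large integer. We use Lemma \ref{fin} with $u=2p$.

\emph{Step 1.} The case $q\le2$. It suffices to take $q=1$ and $t\le1/p$. If $t=1/p$, use all shapes with $h\le|\nu|\le hp/2$. If $t<1/p$, use those with $|\nu|=[hp/2]$. For each such shape take $V$ from Lemma \ref{fin} with $H=2^{|\nu|}$ and $k=2^h$. For $v\in V$ put $g_\nu=\sum v_R\psi_R$, the sum running over the boxes of shape $\nu$.

Since $H^{1/p}\le k^{1/2}$, the decomposition of $v$ gives $\|v\|_p\ls(k/H)^{1/2}\|v\|_2$. By \eqref{wav},
\[
\|I_{-t}g_\nu\|_p\ls H^{t-1/p}k^{1/2}\|v\|_2\asymp k^{tp/2}\|g_\nu\|_2,\qquad
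\|g_\nu\|_{3/2}\gs H^{-1/2}\|v\|_1\gs\|g_\nu\|_2 .
\]
For $g=\sum_\nu g_\nu$, \eqref{wav} and Minkowski's inequality give $\|I_{-t}g\|_p\ls k^{tp/2}\|g\|_2$ and $\|g\|_2\ls\|g\|_{3/2}$. By H\"older's inequality the latter implies $\|g\|_2\ls\|g\|_1$. These $g$ form a space of dimension $\gs h^d2^h$ if $t=1/p$, and $\gs h^{d-1}2^h$ if $t<1/p$. This proves the claim.

\emph{Step 2.} The case $q>2$, $t=t_*$. Here $t-\frac1p+\frac1q=\frac{tp}2$.

\emph{Substep 2.1.} The subspace. For a shape $\alpha$ with $|\alpha|\le h$ put $j=[(h-|\alpha|)p/2]$ and $\nu(\alpha)=\alpha+(j,0,\dots,0)$. As $p>2$, the value $|\nu(\alpha)|$ determines $|\alpha|$ up to boundedly many choices. So $\alpha\mapsto\nu(\alpha)$ is injective on some family of $\gs h^d$ shapes.

Each box $Q$ with a shape $\alpha$ in this family contains $H=2^j$ boxes $R$ of shape $\nu(\alpha)$. Take $V_Q$ from Lemma \ref{fin} with $k=H^{2/p}\asymp2^h|Q|$. The functions
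\[
f=\sum_Q\sum_Rv_{Q,R}|R|^{1/2-1/p}\psi_R,\qquad v_Q\in V_Q,
\]
form a space of dimension $\gs h^d2^h$. Put $\lambda_Q=H^{1/p-1/2}\|v_Q\|_2$. It suffices to prove
\begin{equation}\label{two}
\|f\|_p\ls\|\lambda\|_q\ls2^{htp/2}\|I_tf\|_q .
\end{equation}

\emph{Substep 2.2.} The first inequality. Write $v_Q=y_Q+z_Q$ as in Lemma \ref{fin}. Then $\|z_Q\|_2\ls\lambda_Q$. By \eqref{wav} and \eqref{jf} with $r=q$, the $z_Q$ contribute $\ls\|\lambda\|_q$.

The function $Y_Q=\sum_R|y_{Q,R}||R|^{-1/p}\chi_R$ is supported in $Q$ and satisfies $(|Q|^{-1}\int Y_Q^u)^{1/u}\ls\lambda_Q|Q|^{-1/p}$. For $\phi\ge0$, H\"older's inequality therefore gives
\[
\int\phi\sum_QY_Q\ls\int\big(\mathcal M(\phi^{u'})\big)^{1/u'}\sum_Q\lambda_Q|Q|^{-1/p}\chi_Q\ls\|\phi\|_{p'}\|\lambda\|_q .
\]
In the last step we used $u'<p'$ and \eqref{jf}. So the $y_Q$ also contribute $\ls\|\lambda\|_q$.

\emph{Substep 2.3.} The second inequality. Since $q>2$, \eqref{wav} gives $\|I_tf\|_q^q\gs\sum_Q\big((|Q|/H)^{tp/2}\|v_Q\|_q\big)^q$. Moreover $\|v_Q\|_q\ge H^{1/q-1/p}\lambda_Q=H^{tp/2-t}\lambda_Q$. Finally $|Q|^{tp/2}H^{-t}\asymp2^{-htp/2}$. This proves \eqref{two}.
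\end{proof}

\begin{proposition}\label{bup}
Let $2<q<\infty$. Then $b_n(t;1,q)\ls(m/n)^t$ and $b_n(t;\infty,q)\ls n^{-t-1/q}m^{(t-1+2/q)_+}$.
\end{proposition}
\begin{proof}
Put $\theta=\frac12-\frac1q$.

\emph{Step 1.} The case $p=1$. By \eqref{comp}, $t=t_1+t_2$ with $t_1>\frac12$ and $t_2>\theta$. Let $E\subset L_1$ have dimension $Cn$, with $C$ large. By (f), (a) and Proposition \ref{up}, $\|I_{t_1}f\|_2\ls(m/n)^{t_1}\|f\|_1$ on an $n$-dimensional subspace $E'\subset E$. By Remark \ref{known}, $b_n(t_2;2,q)\ls(m/n)^{t_2}$. So some nonzero $g\in I_{t_1}E'$ satisfies $\|I_{t_2}g\|_q\ls(m/n)^{t_2}\|g\|_2$. The claim follows.

\emph{Step 2.} The case $p=\infty$. If $t\le\theta$, use Proposition \ref{inf} and Lemma \ref{sand}. Let $t>\theta$, and suppose that $\|I_tf\|_q\ge b\|f\|_\infty$ on an $n$-dimensional space $E$, where $b>0$.

Since $L_\infty$ has the extension property, there is $B:L_q\to L_\infty$ with $\|B\|\le1/b$ and $BI_tf=f$ on $E$. By the Dunford--Pettis theorem, $B$ has a kernel $K$ with $\|K(x,\cdot)\|_{q'}\le1/b$ almost everywhere. The operator $T=I_{t-\theta}BI_\theta$ on $L_2$ is the identity on $I_{t-\theta}E$. Hence $x_n(T)\ge1$.

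By \eqref{idr} and Lemma \ref{schatten}, as operators on $L_2$,
\[
x_k(BI_\theta)\ls k^{-1/2}/b,\qquad x_k(I_\theta BI_\theta)\ls k^{-1/2-\theta}/b .
\]
If $t\le2\theta$, these bounds and (b) give $x_n(T)\ls n^{-1/2-(t-\theta)}/b$. If $t>2\theta$, multiplicativity and $x_n(t-2\theta;2,2)\ls(m/n)^{t-2\theta}$ give $x_n(T)\ls(m/n)^{t-2\theta}n^{-1/2-\theta}/b$. In both cases $b\ls n^{-t-1/q}m^{(t-2\theta)_+}$.
\end{proof}

\section{Proofs}\label{proofs}
We consider only the cases not listed in Remark \ref{known}. Both $x_n(t;p,q)$ and $b_n(t;p,q)$ are nonincreasing in $p$ and nondecreasing in $q$.

\medskip\noindent{\bf Proof of Theorem \ref{th1}.}
\emph{Step 1.} Proof of (i). Let $p=1$ and $q>2$. Write $t=t_1+t_2$ with $t_1>\frac12$ and $t_2>\frac12-\frac1q$. Then
\begin{equation}\label{pone}
x_{2n-1}(t;2,q)\le x_{2n-1}(t;1,q)\le x_n(t_1;1,2)\,x_n(t_2;2,q).
\end{equation}
By Proposition \ref{up} and the known case $p=2$, the outer terms have the same order.

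\emph{Step 2.} Proof of (ii). Proposition \ref{up} gives the upper bound. We have $b_n(t;1,1)\gs\sigma_n$ by Proposition \ref{low} if $t\le\frac12$, and by Proposition \ref{cross} if $t>\frac12$. Apply Lemma \ref{sand}.

\emph{Step 3.} Proof of (iii) for $t=t_*$. Combine Proposition \ref{critup}, applied with $\bar q$, with Proposition \ref{critlow} and Lemma \ref{sand}.

\emph{Step 4.} Proof of (iv). Proposition \ref{inf}, applied with $\bar q$, gives the upper bound. It also gives the lower bound if $q\ge2$ and $t>\frac12-\frac1q$. In the remaining cases Proposition \ref{cross} gives the same order as a lower bound for $b_n$, and Lemma \ref{sand} applies.\qed

\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
For $p=1$ use \eqref{pone} with $q=\infty$. Part (ii) with $s\le\frac12$ is Proposition \ref{unif}. In (iii) the upper bound is Proposition \ref{up}, and the lower bound for $t\le\frac12$ is Proposition \ref{low}. For $t>\frac12$, Theorem \ref{th1} (iv) and \eqref{idr} give
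\[
n^{-1/2}\sigma_n\asymp x_{2n-1}(t;\infty,2)\ls n^{-1/2}x_n(t;\infty,\infty).\tag*{\qed}
\]

\medskip\noindent{\bf Proof of Theorem \ref{th3}.}
In (i) the upper bound follows from Theorem \ref{th1} and Lemma \ref{sand}. The lower bound comes from Proposition \ref{low} if $p=1$ and $t\le\frac12$. It comes from Proposition \ref{critlow} if $2<p<\infty$ and either $t=t_*$, or $q=1$ and $t<1/p$. All remaining cases have $q\le2$ and are covered by Proposition \ref{cross}. Part (ii) for $p=1$ and part (iii) follow from Propositions \ref{cross} and \ref{bup}.\qed

\end{document}
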